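\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol d,\boldsymbol L)}
\newcommand{\ECM}{\mathrm{ECM}_n(\boldsymbol d,\boldsymbol L)}
\newcommand{\hub}{w^\star}

\begin{document}
\title[Weighted distances by sequential pairing]{Weighted distances in
scale-free configuration models: a short proof by sequential pairing}
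\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-passage percolation on the configuration model with power-law
degrees of exponent $\tau\in(2,3)$ and i.i.d.\ edge-lengths. For every
non-explosive length distribution, Adriaans and Komj\'athy identified the first
order of the weighted distance between two uniformly chosen vertices. Their proof
uses a coupling to branching processes, a limit theorem for branching processes
with infinite mean, and degree-dependent percolation. We prove their theorem,
including its statements on the number of edges, under the same assumptions and
with none of these tools. Each of the two bounds comes from pairing half-edges one
at a time along a deterministic, doubly exponential sequence of scales, and needs
only Markov's inequality and union bounds. A small modification covers the erased
configuration model.
\end{abstract}
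\maketitle

\section{Introduction}
How long does a message take to cross a large network? First-passage percolation
\cite{HW} models this question by giving each edge a random length and asking for
the shortest route between two vertices. In many networks the degrees follow a
power law, and the configuration model is the standard random graph in which to
study the effect of such degrees.

The answer depends on the power-law exponent $\tau$. For $\tau>3$ and continuous
edge-lengths, weighted distances are logarithmic in the number $n$ of vertices
\cite{BHH}. For $\tau\in(2,3)$, graph distances are close to
$2\log\log n/|\log(\tau-2)|$ \cite{RN,HHZ}, and length distributions split into
two classes. For \emph{explosive} lengths, Baroni, van der Hofstad and Komj\'athy
\cite{BHK1} showed that the weighted distance converges in distribution. For all
other lengths, Adriaans and Komj\'athy \cite{AK} showed that it is asymptotic to an
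explicit, divergent sum of quantiles of the length distribution.

In this paper we give a short, self-contained proof of the theorem of \cite{AK}.
Neighbourhoods in the graph grow doubly exponentially, each generation having
roughly the size of the previous one raised to the power $1/(\tau-2)$. Our starting
point is that the sum of quantiles is insensitive to the details of this growth. If
$1/(\tau-2)$ is replaced by a nearby number $\theta$, the sum is multiplied by a
factor close to one, and all other parameters affect it only by an additive
constant. So we may take $\theta$ slightly too large for the lower bound and
slightly too small for the upper bound. Every estimate then has a polynomial
margin, and can be made directly in the graph.

\emph{Structure.} Section~\ref{s:model} states the results and relates the proof to
earlier work. Section~\ref{s:explore} contains two elementary lemmas and the
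exploration that gives the lower bound. Section~\ref{s:greedy} builds the path that
gives the upper bound. Section~\ref{s:proof} combines the two and treats the erased
model.

\emph{Notation.} We write $[n]=\{1,\dots,n\}$, and whp for ``with probability
tending to one as $n\to\infty$''. The edge-length $L$ takes values in $[0,\infty)$,
has distribution function $F_L$, and has quantile function
$Q(p):=F_L^{(-1)}(p)=\inf\{x:F_L(x)\ge p\}$ for $p\in(0,1)$. Whether or not $F_L$
is continuous,
\begin{equation}\label{eq:quantile}
\Pv(L<Q(p))\le p\le \Pv(L\le Q(p)).
\end{equation}

\section{Model \& Results}\label{s:model}
\subsection{The model}
Vertex $w\in[n]$ carries $d_w$ half-edges, and the total
$\Hn:=\sum_w d_w$ is even.\footnote{If it is odd, one adds a half-edge to vertex
$n$. This changes only the constants in Lemma~\ref{lem:degrees}.} A uniform perfect
matching of the half-edges defines a multigraph. Giving its edges independent
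lengths distributed as $L$ yields the weighted configuration model $\CM$.

Let $D_n$ be the degree of a uniform vertex and $F_n$ its distribution function.
Let $B_n+1$ be the degree of the vertex carrying a uniform half-edge. The
assumptions are those of \cite{AK}.

\begin{assumption}[Power-law degrees]\label{ass:tail}
All degrees are at least $2$. For some $\tau\in(2,3)$, $\gamma\in(0,1)$, $C_0>0$
and $\alpha>1/2$,
\begin{equation}\label{eq:tail}
x^{1-\tau}\e^{-C_0(\log x)^\gamma}\le 1-F_n(x)\le
x^{1-\tau}\e^{C_0(\log x)^\gamma},\qquad 1\le x<n^\alpha .
\end{equation}
\end{assumption}

\begin{assumption}[Convergence of the degrees]\label{ass:tv}
For some random variables $D,B$ and some $\kappa>0$, the total variation distances
between $D_n$ and $D$ and between $B_n$ and $B$ are at most $n^{-\kappa}$.
\end{assumption}

\begin{definition}[Distances]
The \emph{length} of a path is the sum of its edge-lengths. The \emph{weighted
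distance} $d_L(u,v)$ is the least length of a path from $u$ to $v$, and the
\emph{hopcount} $d_H(u,v)$ is the number of edges of a minimising path, with ties
broken arbitrarily. Both are infinite if there is no path.
\end{definition}

Put
\begin{equation}\label{eq:an}
k_n:=\Big\lfloor\frac{\log\log n}{|\log(\tau-2)|}\Big\rfloor,\qquad
a_n:=\sum_{i=1}^{k_n}Q\big(\e^{-(\tau-2)^{-i}}\big).
\end{equation}

\begin{theorem}[Weighted distances, \cite{AK}]\label{thm:main}
Let Assumptions \ref{ass:tail} and \ref{ass:tv} hold, let $u,v$ be uniformly chosen
vertices of $\CM$, and suppose that
\begin{equation}\label{eq:nonexpl}
\sum_{k\ge1}Q\big(\e^{-\e^k}\big)=\infty .
\end{equation}
Then $d_L(u,v)/(2a_n)\to1$ in probability. Moreover, for every $\ve>0$, whp
$d_H(u,v)\ge(1-\ve)2k_n$, and whp some path from $u$ to $v$ has both length at most
$(1+\ve)2a_n$ and at most $(1+\ve)2k_n$ edges.
\end{theorem}

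The erased model $\ECM$ is obtained by removing all loops and keeping one edge from
each set of parallel edges, chosen independently of the lengths.

\begin{theorem}[Erased model, \cite{AK}]\label{thm:erased}
Theorem~\ref{thm:main} also holds for $\ECM$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{AK}, the hopcount display of the main theorem has
limit $0$. This is a misprint for $1$, which is the value proved in Lemma~5.1
there and stated above.
\end{remark}

\subsection{Discussion and open problems}
\emph{Comparison with the original proof.} For the lower bound, \cite{AK} couples
two neighbourhoods to branching processes up to polynomial size \cite{HK1}, applies
Davies' limit theorem \cite{Dav}, and sums up to a random last generation. Here one
application of Markov's inequality per generation replaces these steps. For the
upper bound, \cite{AK} uses the branching processes again to find vertices of large
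degree. It then percolates the graph with degree-dependent probabilities, represents
the result through a new configuration model \cite{Jan,BHK2}, shows that the new
degrees still obey a power law, and builds and joins two paths in that model. Here
a single path is built in the original graph, and each length is tested at the
moment its edge is formed.

\emph{Origin of the ideas.} Bounding a passage time from below by the sum of the
shortest edges of each generation, and matching this sum by a greedy path, is the
min-summability idea of Amini, Devroye, Griffiths and Olver \cite{ADGO} for trees.
It was carried to random graphs in \cite{HK2,AK}. Climbing to the largest degree
through nested layers goes back to Reittu and Norros \cite{RN}; see also
\cite{HHZ,BHK2}. Truncated first moments along doubly exponential thresholds were
used for graph distances by Dereich, M\"onch and M\"orters \cite{DMM}. The
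comparison of quantile sums with integrals appears in \cite{AK}.

Closest to our upper bound is the work of Jorritsma and Komj\'athy \cite{JK} on
preferential attachment. They use a greedy path in place of percolation, and remark
that their method can be adapted to the configuration model. Their argument relies
on local weak limits and on a finely tuned recursion for the layers. What we add is
a complete proof for the configuration model that needs no limit object, no tuned
recursion and no estimate quoted from elsewhere.

\emph{Limits of the method.} Since $\theta\ne1/(\tau-2)$, we learn nothing about
the fluctuations of $d_L(u,v)-2a_n$; see \cite{JK} for a tightness criterion. Like
\cite{AK}, we give no upper bound on the hopcount of the optimal path.

\subsection{Overview of the proof}
Both bounds use scales $y_0<y_1<\dots<y_m$ with $y_{i+1}=y_i^\theta$, which run
from a large constant to a power of $n$. A half-edge leads to a vertex of degree
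above $y_{i+1}$ with probability about $y_i^{-\theta(\tau-2)}$. So $y_i$ half-edges
give about $y_i^{1-\theta(\tau-2)}$ such connections.

\subsubsection{Lower bound}
If $\theta(\tau-2)>1$, this exponent is negative. The $i$th generation around $u$
and $v$ then has at most $y_i$ half-edges, and none of them leads to an edge shorter
than $Q(y_i^{-2})$. A path from $u$ to $v$ must cross every generation twice.

\subsubsection{Upper bound}
If $\theta(\tau-2)<1$, the exponent is positive. A vertex of degree above $y_i$ then
has so many edges to degrees above $y_{i+1}$ that one of them has length at most
$Q(y_i^{-\eta})$, for a small $\eta>0$. Following such edges takes both $u$ and $v$
to a fixed vertex of maximal degree.

\section{Exploring the neighbourhoods of two vertices}\label{s:explore}
\subsection{Pairing, degrees and scales}
Given some of its pairs, a uniform matching is uniform on the remaining half-edges.
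So $\CM$ can be revealed one edge at a time (see \cite[Chapter~7]{Hof}). Call a
half-edge \emph{free} if it has not yet been paired. In one \emph{pairing} we select
a free half-edge by any rule depending on the past, choose its partner uniformly
among the other free half-edges, and draw an independent length for the new edge.

We only ever make $o(n)$ pairings, and $\Hn\ge2n$. Hence, for large $n$ and given
the past,
\begin{equation}\label{eq:partner}
\text{any given half-edge is the next partner with probability at most }1/n.
\end{equation}
Apart from $d_w\ge2$, the next lemma is all that we use about the degrees.

\begin{lemma}[Degree bounds]\label{lem:degrees}
Let $0<s<\tau-2<t$. There are constants $C,x_0$ such that, for large $n$, we have
$\Hn\le Cn$ and
\begin{align}
\frac1n\sum_{w}d_w\min\{d_w/x,1\}&\le Cx^{-s}
  &&\text{for }1\le x\le n^\kappa,\label{eq:few}\\
\#\{w:d_w>x\}&\ge nx^{-1-t}
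  &&\text{for }x_0\le x<n^\alpha.\label{eq:many}
\end{align}
\end{lemma}

\begin{proof}
The lower bound in \eqref{eq:tail} gives \eqref{eq:many}. With $\mu_n:=\Hn/n$ we
have $\mu_n\Pv(B_n=k-1)=k\Pv(D_n=k)$ for all $k\ge1$. Taking a $k$ with
$\Pv(B=k-1)>0$ shows that $\mu_n$ has a finite limit $\mu\ge2$. Thus $\Hn\le Cn$,
and $\mu\Pv(B=k-1)=k\Pv(D=k)$ for all $k\ge1$. The upper bound in \eqref{eq:tail}
passes to $D$ for every $x\ge1$, so $\Ev[(B+1)^s]=\Ev[D^{1+s}]/\mu<\infty$.

Finally, $\min\{z,1\}\le\min\{z^s,1\}$ for $z\ge0$, so by Assumption~\ref{ass:tv}
the left side of \eqref{eq:few} is
\[
\mu_n\Ev\big[\min\{(B_n+1)/x,1\}\big]
\le\mu_n\big(x^{-s}\Ev[(B+1)^s]+n^{-\kappa}\big).
\]
For $1\le x\le n^\kappa$ we have $n^{-\kappa}\le x^{-s}$, and \eqref{eq:few} follows.
\end{proof}

Given $\theta>1$, $\rho>0$, $K>1$ and large $n$, let $m$ be the integer for which
$y_0:=n^{\rho\theta^{-m}}$ lies in $[K,K^\theta)$. The \emph{scales} are
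\begin{equation}\label{eq:scales}
y_i:=y_0^{\theta^i}\quad(0\le i\le m),\qquad\text{so that}\quad
y_{i+1}=y_i^\theta,\quad y_m=n^\rho .
\end{equation}
For every $b>0$, uniformly in $n$,
\begin{equation}\label{eq:errors}
\sum_{i=0}^m y_i^{-b}\le\sum_{i\ge0}K^{-b\theta^i}\longrightarrow0
\qquad\text{as }K\to\infty .
\end{equation}
Put $r_\theta:=|\log(\tau-2)|/\log\theta$, and note that $r_\theta\to1$ as
$\theta\to1/(\tau-2)$.

\begin{lemma}[Sums along the scales]\label{lem:sums}
Fix $\theta,\rho,K$ and $b>0$. As $n\to\infty$,
\[
m=r_\theta k_n+O(1),\qquad \sum_{i=0}^{m-1}Q(y_i^{-b})=r_\theta a_n+O(1).
\]
Moreover, \eqref{eq:nonexpl} implies that $a_n\to\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $m\log\theta=\log(\rho\log n)-\log\log y_0$. The
function $\varphi(x):=Q(\e^{-\e^x})$ is finite, non-negative and non-increasing on
$\mathbb R$. So for $h>0$ and $j\ge1$,
\begin{equation}\label{eq:riemann}
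0\le\sum_{i=0}^{j-1}\varphi(x+ih)-\frac1h\int_x^{x+jh}\varphi\le\varphi(x).
\end{equation}
If $x=O(1)$ and $jh=\log\log n+O(1)$, the sum in \eqref{eq:riemann} is therefore
$I_n/h+O(1)$, where $I_n:=\int_0^{\log\log n}\varphi$.

The choice $x=\log(b\log y_0)$, $h=\log\theta$, $j=m$ gives
$\sum_{i<m}Q(y_i^{-b})=I_n/\log\theta+O(1)$. The choice $x=h=|\log(\tau-2)|$,
$j=k_n$ gives $a_n=I_n/|\log(\tau-2)|+O(1)$. The choice $x=h=1$ shows that
\eqref{eq:nonexpl} forces $I_n\to\infty$.
\end{proof}

\subsection{The exploration}
From now on we first fix $\theta$, then take $K$ large, and then take $n$ large.
The constants $C$ and $c$ do not depend on $K$, $n$ or $i$.

\begin{proposition}[All paths are long]\label{prop:lower}
Let $\theta>1/(\tau-2)$ and $\delta>0$. There is a constant $M$ such that, for large
$n$ and with probability at least $1-\delta$, every path from $u$ to $v$ has length
at least $2r_\theta a_n-M$ and at least $2r_\theta k_n-M$ edges.
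\end{proposition}

\begin{proof}
Fix $s\in(1/\theta,\tau-2)$ and use the scales with $\rho=\min\{\kappa,1/3\}$.
Generation $0$ is $\{u,v\}$. We halt at once if $u=v$ or $d_u+d_v>y_0$. By Markov's
inequality this has probability at most $1/n+2C/K$.

In round $i=0,\dots,m-1$ we pair the free half-edges of generation $i$ one by one.
The vertices reached form generation $i+1$. We halt as soon as
\begin{itemize}
\item[(a)] the new edge is shorter than $Q(y_i^{-2})$, or
\item[(b)] the partner belongs to a vertex that has already been found, or
\item[(c)] the total degree of the vertices reached in this round exceeds $y_{i+1}$.
\end{itemize}

If round $i$ takes place, generation $i$ has total degree at most $y_i$, so the
round has at most $y_i\le n^{1/3}$ pairings. By \eqref{eq:quantile}, (a) occurs in
this round with probability at most $1/y_i$. Before each pairing, the vertices found
so far carry at most $y_i+y_{i+1}\le2n^{1/3}$ free half-edges. So by
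\eqref{eq:partner}, (b) has probability at most $2n^{-1/3}$.

For (c), let $X$ be the sum of $\min\{d_w/y_{i+1},1\}$ over the pairings of the
round, where $w$ is the vertex reached. By \eqref{eq:partner} and \eqref{eq:few},
each term has conditional mean at most $Cy_{i+1}^{-s}$. Since (c) forces $X\ge1$,
its probability is at most $\Ev[X]\le Cy_i^{1-s\theta}$.

In total, we halt with probability at most
\[
\frac1n+\frac{2C}K+2mn^{-1/3}+\sum_{i<m}\big(y_i^{-1}+Cy_i^{1-s\theta}\big).
\]
As $s\theta>1$, \eqref{eq:errors} makes this less than $\delta$ for large $K$ and $n$.

Suppose that we never halt. The revealed edges form two disjoint trees rooted at $u$
and $v$, and these contain every edge incident to generations $0,\dots,m-1$. A path
from $u$ to $v$ must therefore begin by descending the first tree to generation $m$,
and end by ascending the second tree from generation $m$. It has at least $2m$
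edges, and by (a) its length is at least $2\sum_{i<m}Q(y_i^{-2})$.
Lemma~\ref{lem:sums} finishes the proof.
\end{proof}

\section{A greedy path to the largest degree}\label{s:greedy}
Fix a vertex $\hub$ of maximal degree.

\begin{proposition}[A short path to $\hub$]\label{prop:upper}
Let $1<\theta<1/(\tau-2)$ and $\delta>0$. There is a constant $M$ such that, for
large $n$ and each $q\in[n]$, with probability at least $1-\delta$ some path from
$q$ to $\hub$ has length at most $r_\theta a_n+M$ and at most $r_\theta k_n+M$ edges.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\alpha-1/2)$ so small that $t:=(1-2\eta)/\theta>\tau-2$. Use the
scales with $\rho=1/2$, where $K\ge\max\{x_0,20\}$ and $K^{\theta-1}\ge2$. Define
the nested layers
\[
\Gamma_i:=\{w:d_w>y_i\}\quad(0\le i\le m),\qquad \Gamma_{m+1}:=\{\hub\}.
\]
For $0\le i\le m$, the layer $\Gamma_{i+1}$ carries at least
$ny_i^{2\eta-1}\ge n^{1/2+\eta}$ half-edges. For $i<m$ this follows from
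\eqref{eq:many}, since $y_{i+1}^{-t}=y_i^{2\eta-1}$. For $i=m$ it says that
$d_{\hub}\ge n^{1/2+\eta}$, which holds by \eqref{eq:many} with $x=n^{1/2+\eta}$.

We shall form at most $\sqrt n/2$ edges, so at most $\sqrt n$ half-edges are ever
unavailable as partners. Hence, with $c:=1/(2C)$, every pairing satisfies
\begin{equation}\label{eq:hit}
\Pv(\text{the partner is in }\Gamma_{i+1}\mid\text{the past})
\ge\frac{ny_i^{2\eta-1}-\sqrt n}{Cn}\ge c\,y_i^{2\eta-1},\qquad 0\le i\le m.
\end{equation}

\emph{Reaching $\Gamma_0$.} Choose $\ell$ with $\Pv(L>\ell)\le K^{-2\theta}$, and
start at $q$. While the current vertex is outside $\Gamma_0$, pair one of its free
half-edges and move along the new edge. We fail if we revisit a vertex, if we cross
an edge longer than $\ell$, or if $\lfloor y_0/4\rfloor$ steps do not bring us to
$\Gamma_0$. Since all degrees are at least $2$, a vertex visited for the first time
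has a free half-edge, so the walk is well defined.

Before any step, the visited vertices carry at most $y_0^2$ half-edges. By
\eqref{eq:partner}, a revisit thus has probability at most $y_0^3/n$. A long edge
has probability at most $y_0K^{-2\theta}\le1/K$. By \eqref{eq:hit} and
$\Gamma_1\subseteq\Gamma_0$, we run out of steps with probability at most
$(1-cy_0^{2\eta-1})^{y_0/5}\le\exp(-cy_0^{\eta}/5)$. If we do not fail, we are at a
vertex $w_0\in\Gamma_0$ and have formed at most $y_0/4$ edges.

\emph{Climbing.} Round $i=0,\dots,m$ starts at a vertex $w_i\in\Gamma_i$, with at
most $y_i/4$ edges formed so far. We pair free half-edges of $w_i$ until the new
edge ends in $\Gamma_{i+1}$ and has length at most $Q(y_i^{-\eta})$. Its other end
is $w_{i+1}$. We fail if $\lfloor y_i/4\rfloor$ pairings produce no such edge.

Throughout the round there are at most $y_i/2\le\sqrt n/2$ edges in total. They use
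at most $y_i<d_{w_i}$ half-edges, so $w_i$ never runs out of free ones. For $i<m$ we
have $y_i/2\le y_{i+1}/4$, so the next round starts as required. By \eqref{eq:hit}
and \eqref{eq:quantile}, each pairing succeeds with conditional probability at least
$cy_i^{\eta-1}$. Round $i$ therefore fails with probability at most
\[
(1-cy_i^{\eta-1})^{y_i/5}\le\exp(-cy_i^\eta/5).
\]

Since $\e^{-x}\le1/x$, the total failure probability is at most
\[
\frac{K^{3\theta}}n+\frac1K+\frac{10}c\sum_{i=0}^my_i^{-\eta}.
\]
By \eqref{eq:errors} this is less than $\delta$ for large $K$ and $n$. If we never
fail, we obtain a walk from $q$ to $w_{m+1}=\hub$ with at most $K^\theta+m+1$ edges
and length at most
\[
K^\theta\ell+\sum_{i<m}Q(y_i^{-\eta})+Q(K^{-\eta}).
\]
This walk contains a path from $q$ to $\hub$, and Lemma~\ref{lem:sums} gives the
stated bounds.
\end{proof}

\section{Bounds on weighted distances}\label{s:proof}
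\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\ve,\delta>0$. We have $k_n\to\infty$, and $a_n\to\infty$ by
Lemma~\ref{lem:sums}, so additive constants are negligible.

Take $\theta>1/(\tau-2)$ with $r_\theta>1-\ve$. By Proposition~\ref{prop:lower}, for
large $n$ and with probability at least $1-\delta$, we have
$d_L(u,v)\ge(1-\ve)2a_n$ and $d_H(u,v)\ge(1-\ve)2k_n$.

Next take $\theta\in(1,1/(\tau-2))$ with $r_\theta<1+\ve$. As $u$ and $v$ are
independent of the graph, Proposition~\ref{prop:upper} applies to each of them. By a
union bound, both paths to $\hub$ exist with probability at least $1-2\delta$. Their
union contains a path from $u$ to $v$. For large $n$, this path has length at most
$(1+\ve)2a_n$ and at most $(1+\ve)2k_n$ edges. Since $\delta$ and $\ve$ are
arbitrary, the theorem follows.
\end{proof}

\subsection{The erased model}
\begin{proof}[Proof of Theorem~\ref{thm:erased}]
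Erasing creates no paths, so Proposition~\ref{prop:lower} holds for $\ECM$. It
remains to prove Proposition~\ref{prop:upper} for $\ECM$.

To generate this model, give every pair $\{x,z\}$ of distinct vertices an i.i.d.\
length $L_{xz}$, independently of the matching, and keep the pairs joined by at
least one edge. The walk to $\Gamma_0$ is unchanged. It inspects the lengths of
distinct pairs, each of which contains a vertex outside $\Gamma_0$.

At the start of round $i<m$, inspect $L_{w_iz}$ for all
$z\in\Gamma_{i+1}\setminus\{w_0,\dots,w_i\}$. Let $\Gamma'$ be the set of those $z$
for which $L_{w_iz}\le Q(y_i^{-\eta})$. A pairing now succeeds if it lands in
$\Gamma'$, so the vertices $w_i$ are distinct. These lengths have not been inspected
before, because every pair inspected earlier contains one of $w_0,\dots,w_{i-1}$ or
a vertex outside $\Gamma_0$.

By \eqref{eq:many}, $|\Gamma_{i+1}|\ge ny_i^{2\eta-1}/y_{i+1}\ge n^\eta$, which
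exceeds $2m$ for large $n$. Given the past, $|\Gamma'|$ is therefore binomial with
mean at least
\[
\tfrac12\,ny_i^{\eta-1}/y_{i+1}\ge\tfrac12\,n^{\eta/2}.
\]
By Chebyshev's inequality, $|\Gamma'|$ is at least half its mean, except with
probability $8n^{-\eta/2}$. In that case $\Gamma'$ carries at least
$ny_i^{\eta-1}/4\ge n^{(1+\eta)/2}/4$ half-edges. As in \eqref{eq:hit}, each pairing
then succeeds with conditional probability at least $cy_i^{\eta-1}/4$.

If $\hub\in\{w_0,\dots,w_m\}$, we are done. Otherwise we run round $m$ with no
condition on the length. The pair $\{w_m,\hub\}$ has not been inspected, so its
length is at most $\ell$ with probability at least $1-1/K$. Compared with
Section~\ref{s:greedy}, $c$ has become $c/4$, the failure probability has gained
$8mn^{-\eta/2}+1/K$, and the bound on the length has gained at most $\ell$. None of
these changes affects the conclusion.
\end{proof}

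\end{document}
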